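\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{latexsym}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}{Theorem}

\newcommand{\g}{{\gamma}}
\newcommand{\G}{{\Gamma}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\proofend}{$\Box$\bigskip}
\newcommand{\R}{{\mathbb R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}_a}
\newcommand{\CC}{\mathcal{C}}
\def\proof{\paragraph{Proof.}}

\title{Rigidity of conics in a centroaffine variational problem\\ -- \\ a proof by central forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article we give a short proof of the theorem of Albers and Tabachnikov that, for $a=\tfrac13$ and for $a\in[\tfrac12,1]$, the closed critical curves of $\int p^a\,dt$ are multiply traversed ellipses. Here $p$ is the centroaffine curvature. We show that a curve is critical exactly when $p^{a-1}$ is a quadratic form in the position vector. Up to a linear map, critical curves are therefore orbits of a power-law central force, and rigidity follows in a few lines. A single linearization of the same condition gives their theorems on first and second order deformations of conics.
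\end{abstract}

\section{Introduction} \label{sec:intro}

Our aim is to show that a variational problem of Albers and Tabachnikov \cite{AT} is a central force problem, and to read off their results from this fact.

The affine isoperimetric inequality says that, among convex plane curves enclosing a given area, ellipses have the greatest equiaffine length $\int[\g',\g'']^{1/3}\,dt$, where $[\cdot,\cdot]$ is the determinant. This is generalized in \cite{AT} as follows. A smooth curve $\g$ in a symplectic vector space $(\R^{2d},\omega)$ is \emph{symplectically star-shaped} and \emph{symplectically convex} when $\omega(\g,\g')>0$ and $\omega(\g',\g'')>0$, respectively. On closed curves of a fixed period $T$ with both properties one has the functionals
$$
\A(\g)=\int\omega(\g,\g')\,dt,\qquad \B(\g)=\int\omega(\g',\g'')^a\,dt,\qquad a\in\R\setminus\{0\}.
$$
All integrals without limits are taken over a period.

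Two problems are considered in \cite{AT}. The first asks for the critical points of $\B$ on a level set of $\A$. The second, to which their main theorems refer, asks for the critical points of $\B=\int p^a\,dt$ on the space
$$
\CC=\{\g:\R/T\mathbb{Z}\to\R^2 \mid [\g,\g']=1,\ \ p:=[\g',\g'']>0\}
$$
of smooth plane curves in \emph{centroaffine parameterization}. We reserve the name \emph{critical curves} for the solutions of the second problem. The function $p$ is the \emph{centroaffine curvature}. The group $SL(2,\R)$ acts on $\CC$ and preserves $p$.

The approach of \cite{AT} is to study a nonlinear third order differential equation for $p^{a-1}$. The range $a\in[\tfrac12,1]$ and the value $a=\tfrac13$ are treated by unrelated arguments. In the latter case the equation is integrated down to a transcendental relation, which is then matched with that of a translated circle. The Hessian requires a further computation, a second order expansion of the curve. The problem is taken up again in the thesis \cite{Sey}; see \cite{Mus} for functionals that are quadratic in $p$. For $a=\tfrac13$ alone there is also the classical argument by constancy of the equiaffine curvature \cite{Bla}, which relies on $\mathcal{B}_{1/3}$ being independent of the parameterization.

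\paragraph{Main results}

We replace the third order equation by an algebraic condition: $\g\in\CC$ is critical if and only if
$$
p^{a-1}=Q(\g)
$$
for some quadratic form $Q$ on $\R^2$ (Proposition \ref{prop:crit}). The three theorems below, whose statements are due to \cite{AT}, all come from this condition.

Theorem \ref{thm:rigid} is the rigidity theorem: for $a=\tfrac13$ and for $a\in[\tfrac12,1]$, every critical curve is a multiply traversed ellipse. The case $a=\tfrac13$ turns out to be Kepler's first law. Theorem \ref{thm:inf} lists the exponents for which the $n$-fold circle has a non-trivial infinitesimal deformation as a critical curve. Theorem \ref{thm:hess} describes the Hessian of $\B$ at the circle and the resulting local extrema. These two theorems share one first order computation.

We also solve the first problem completely: for every $a$, its solutions are ellipses in symplectic affine 2-planes (Proposition \ref{prop:free}). This contains the planarity result of \cite{AT}. All these proofs are self-contained. Results from the literature enter only in Section \ref{sec:other}, which records some consequences for the remaining exponents.

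The ingredients have a history. That a power of an optimal potential is the square of an eigenfunction is familiar in spectral optimization since Keller \cite{Kel}. Verpoort \cite{Ver} integrates Euler--Lagrange equations of equiaffine geometry in terms of the coordinates of the curve, as we do here. Bialy, Bor and Tabachnikov \cite{BBT} interpret certain curves related to Lam\'e's equation, which belongs to the case $a=2$, as central force orbits. The mechanics that we use is classical, see \cite[\S 8]{Arn}. What we add is the observation that the whole family $\B$ reduces to this mechanics.

\section{The equation of a critical curve} \label{sec:var}

We first dispose of the problem in $\R^{2d}$. The later sections do not depend on it.

\begin{proposition} \label{prop:free}
A critical point of $\B$ on a level set of $\A$ is a multiply traversed ellipse in a symplectic affine 2-plane.
\end{proposition}

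\proof
Put $F=\omega(\g',\g'')^{a-1}$. After one integration by parts, the derivatives in the direction of a periodic vector field $v$ are
$$
d\A(v)=-2\int\omega(v',\g)\,dt,\qquad d\B(v)=2a\int\omega\big(v',F\g''+\tfrac12F'\g'\big)\,dt.
$$
As $d\A\neq0$, at a critical point $d\B=a\lambda\,d\A$ for some $\lambda\in\R$. Hence $F\g''+\tfrac12F'\g'+\lambda\g$ is constant. In the parameter $s$ given by $ds=F^{-1/2}dt$, this says that $\g_{ss}+\lambda\g$ is constant. Since $\g$ is periodic and non-constant, $\lambda>0$ and
$$
\g=w_0+w_1\cos(\sqrt\lambda\,s)+w_2\sin(\sqrt\lambda\,s)
$$
with constant vectors $w_i$. Symplectic convexity gives $\omega(w_1,w_2)>0$.
\proofend

From now on $\g=(x,y)^\top\in\CC$. Differentiating $[\g,\g']=1$ gives Hill's equation
$$
\g''=-p\g.
$$
A \emph{deformation} of $\g$ is a smooth family $\g_\eps\in\CC$ that equals $\g$ at $\eps=0$, and a dot denotes $\partial/\partial\eps$ at $\eps=0$. A periodic vector field $v$ is the velocity $\dot\g$ of a deformation if and only if
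\begin{equation} \label{eq:tangent}
[v,\g']+[\g,v']=0.
\end{equation}
Necessity is clear. Conversely, if \eqref{eq:tangent} holds, then $\G=\g+\eps v$ has $[\G,\G']=1+O(\eps^2)$. A dilation by a factor $1+O(\eps^2)$ restores $\A=T$, and then a change of parameter $t\mapsto t+O(\eps^2)$ brings the curve into $\CC$. Neither step changes the velocity.

The next lemma says which variations of the curvature keep the curve closed.

\begin{lemma} \label{lm:closed}
A smooth $T$-periodic function $q$ equals $\dot p$ for some deformation of $\g$ if and only if $q$ is $L^2$-orthogonal to $x^2$, $xy$ and $y^2$.
\end{lemma}

\proof
The linearization of Hill's equation is $v''+pv=-q\g$. For any solution $v$ of it, the $2\times2$ matrix $M=v\,\g'^{\top}-v'\g^\top$ satisfies
$$
M'=q\,\g\g^\top=q\begin{pmatrix}x^2&xy\\ xy&y^2\end{pmatrix}.
$$
If $q=\dot p$, take $v=\dot\g$. Then $M$ is periodic, so $\int q\,\g\g^\top dt=0$.

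Conversely, let this integral vanish, and take the solution with $v(0)=v'(0)=0$. Then $M(t)=\int_0^t q\,\g\g^\top$ is periodic and symmetric. Since $\g,\g'$ is a periodic frame, the periodicity of $M$ implies that of $v$. The symmetry of $M$ is equation \eqref{eq:tangent}. So $v$ is the velocity of a deformation, and this deformation has $\dot p=q$.
\proofend

\begin{proposition} \label{prop:crit}
A curve $\g\in\CC$ is critical if and only if there is a quadratic form $Q$ on $\R^2$ with
\begin{equation} \label{eq:crit}
p^{a-1}=Q(\g).
\end{equation}
\end{proposition}

\proof
Decompose $p^{a-1}=Q(\g)+q$, where $q$ is orthogonal to $x^2,xy,y^2$. By Lemma \ref{lm:closed}, the derivative of $\B$ along a deformation is $a\int p^{a-1}\dot p\,dt=a\int q\,\dot p\,dt$, and some deformation has $\dot p=q$. Thus $\g$ is critical if and only if $q=0$.
\proofend

\begin{remark} \label{rmk:appell}
{\rm
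The Euler--Lagrange equation of \cite{AT} is $F'''+4pF'+2p'F=0$ with $F=p^{a-1}$. As a linear equation in $F$, this is Appell's equation \cite{App} for the products of solutions of Hill's equation, so \eqref{eq:crit} is its integrated form. Our proofs do not use this.
}
\end{remark}

\section{The cases of $a=\tfrac13$ and $a\in[\tfrac12,1]$} \label{sec:rigid}

Write $\g\in\CC$ in polar coordinates as $\g=e/u$, where $e=(\cos\theta,\sin\theta)$ and $u=1/|\g|$. The condition $[\g,\g']=1$ reads $\theta'=u^2$. So the closed curve $\g$ turns monotonically about the origin, it meets every ray from the origin, and $u$ is a positive periodic function of $\theta$. We have $\g'=ue_\theta-u_\theta e$ and $\g''=-u^2(u_{\theta\theta}+u)e$, which is Binet's formula
\begin{equation} \label{eq:binet}
p=u^3(u_{\theta\theta}+u).
\end{equation}

\begin{theorem} \label{thm:rigid}
If $a=\tfrac13$ or $a\in[\tfrac12,1]$, then every critical curve is a multiply traversed ellipse. In the second case the ellipse is centered at the origin.
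\end{theorem}

\proof
The form $Q$ in \eqref{eq:crit} is positive along $\g$, hence positive definite. After applying an element of $SL(2,\R)$, we have $p^{a-1}=c|\g|^2$ with $c>0$. If $a=1$, this is the equation of a circle. Otherwise \eqref{eq:binet} turns it into
\begin{equation} \label{eq:orbit}
u_{\theta\theta}+u=\kappa u^m,\qquad m=\frac{3a-1}{1-a},
\end{equation}
with a constant $\kappa>0$.

If $a=\tfrac13$, then $m=0$, and $u=\kappa+\alpha\cos\theta+\beta\sin\theta$. This is the polar equation of a conic with a focus at the origin, and the conic is an ellipse because $u>0$ for all $\theta$.

If $\tfrac12\le a<1$, then $m\ge1$, so $u_{\theta\theta}/u=\kappa u^{m-1}-1$ is a non-decreasing function of $u$. It is non-positive where $u$ is maximal, hence everywhere. Thus $u$ is concave and periodic, and therefore constant.
\proofend

\begin{remark}
{\rm
Equation \eqref{eq:orbit} describes the orbits of an attracting central force of magnitude $\kappa|\g|^{-m-2}$. For $a=\tfrac13$ this is Newtonian gravity. For $\tfrac12\le a<1$ the force decays at least as fast as the inverse cube of the distance.
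}
\end{remark}

\section{Infinitesimal deformations of multiple conics} \label{sec:inf}

Let $T=2\pi n$. The $n$-fold circle $\g_0=(\cos t,\sin t)$ is critical, because the function
$$
E=p^{a-1}-|\g|^2
$$
vanishes for $\g=\g_0$. We linearize $p$ and $E$ at this curve.

For $\dot\g=g\g_0+f\g_0'$, equation \eqref{eq:tangent} reads $2g+f'=0$. So the radial component $g$ is an arbitrary periodic function with mean zero, and it determines $\dot\g$ up to an infinitesimal rotation. Expand $g=\sum g_\nu$, where $g_\nu$ is a linear combination of $\cos\nu t$ and $\sin\nu t$, and $\nu=k/n$ with $k=1,2,\dots$ Since $u=1-\eps g+O(\eps^2)$ and $\theta=t+O(\eps)$, formula \eqref{eq:binet} gives $\dot p=-g''-4g$. Also $\dot E=(a-1)\dot p-2g$. Therefore
\begin{equation} \label{eq:lin}
\dot p=\sum_\nu(\nu^2-4)\,g_\nu,\qquad
\dot E=-2g_2+\sum_{\nu\neq2}(a-a_\nu)(\nu^2-4)\,g_\nu,\qquad
a_\nu:=\frac{\nu^2-2}{\nu^2-4}.
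\end{equation}

The field $\dot\g$ is an \emph{infinitesimal deformation in the class of critical curves} if \eqref{eq:crit} holds modulo $\eps^2$ with $Q=|\cdot|^2+\eps Q_1$ for some quadratic form $Q_1$. This means $\dot E=Q_1(\g_0)$, that is, $\dot E$ contains no frequencies other than $0$ and $2$. (The notion is the same as in \cite{AT}, since the equation in Remark \ref{rmk:appell} linearizes to $\dot E'''+4\dot E'=0$.)

Following \cite{AT}, we call $\dot\g$ \emph{trivial} if it comes from the symmetries of the problem. These are generated by $SL(2,\R)$ and, if $a=\tfrac13$, by the translations followed by reparameterization. A traceless matrix $X$ gives $g=X\g_0\cdot\g_0$, an arbitrary harmonic of frequency $2$. The translation by $w$ gives $g=w\cdot\g_0$, an arbitrary harmonic of frequency $1$.

\begin{theorem} \label{thm:inf}
For $a=\tfrac13$, all infinitesimal deformations of the $n$-fold circle in the class of critical curves are trivial. For $a\neq\tfrac13$, there is a non-trivial one if and only if
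$$
a=\frac{k^2-2n^2}{k^2-4n^2}
$$
for a positive integer $k\neq n,2n$.
\end{theorem}

\proof
By \eqref{eq:lin}, the frequencies allowed in $g$ are exactly $\nu=2$ and those $\nu=k/n$ for which $a_\nu=a$. The first gives trivial deformations. Since $a_\nu=\tfrac13$ if and only if $\nu=1$, the others give trivial deformations when $a=\tfrac13$ and non-trivial ones when $a\ne\tfrac13$.
\proofend

\section{The second variation at the circle} \label{sec:hess}

Now let $n=1$, and consider a deformation of $\g_0$. Lemma \ref{lm:closed}, applied to each curve of the family, gives $\int|\g_\eps|^2\,\partial_\eps p\,dt=0$. Hence, for all $\eps$,
$$
\frac{d}{d\eps}\B(\g_\eps)=a\int E\,\partial_\eps p\,dt.
$$
As $E$ vanishes at $\eps=0$, the second derivative there is $a\int\dot E\,\dot p\,dt$. By \eqref{eq:lin}, the Hessian is
\begin{equation} \label{eq:hess}
H(g)=a\sum_{k\ge1,\ k\neq2}(a-a_k)(k^2-4)^2\,\|g_k\|^2,
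\end{equation}
where $\|\cdot\|$ is the $L^2$-norm. We factor out $SL(2,\R)$ by restricting $H$ to the functions with $g_2=0$.

\begin{theorem} \label{thm:hess}
If $a<0$ or $a>\tfrac75$, then $H$ is positive definite and the circle is a local minimum of $\B$ in the $C^2$-topology. If $0<a<\tfrac13$, then $H$ is negative definite and the circle is a local maximum. If $\tfrac13\le a\le\tfrac75$, then $H$ is not definite. It is degenerate exactly when $a=\frac{k^2-2}{k^2-4}$ for a positive integer $k\ne2$, and then its kernel consists of the harmonics of frequency $k$, a single line up to rotation.
\end{theorem}

\proof
All the numbers $a_k=1+\frac{2}{k^2-4}$ are distinct and lie between $a_1=\tfrac13$ and $a_3=\tfrac75$. The claims about $H$ are therefore visible in \eqref{eq:hess}.

It remains to make the standard passage from a definite Hessian to a local extremum. For $\g\in\CC$ that is $C^2$-close to $\g_0$, write $|\g|^2=1+2h(\theta)$. The function $h$ is $C^2$-small, and it has mean zero since $\int|\g|^2d\theta=T=2\pi$. The infinitesimal action of $SL(2,\R)$ produces all harmonics of frequency $2$. So, by the implicit function theorem, we can achieve $h_2=0$ by applying an element close to the identity.

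By \eqref{eq:binet}, $\B=\int p^a|\g|^2d\theta$ is the integral of a smooth function of $(h,h_\theta,h_{\theta\theta})$. The curves defined by $\eps h$ form a deformation of $\g_0$ with $g=h$. Taylor's formula and the inequalities $\|h\|\le\|h_\theta\|\le\|h_{\theta\theta}\|$ now give
$$
\B(\g)-\B(\g_0)=\tfrac12H(h)+O\big(\|h\|_{C^2}\|h_{\theta\theta}\|^2\big).
$$
For $k\neq2$ we have $(k^2-4)^2\ge k^4/4$. So, if $a\notin[\tfrac13,\tfrac75]$, formula \eqref{eq:hess} yields $|H(h)|\ge\delta\|h_{\theta\theta}\|^2$ with $\delta=\delta(a)>0$, and the first term dominates.
\proofend

\section{Critical curves that are not conics} \label{sec:other}

By Proposition \ref{prop:crit}, every positive $2\pi n$-periodic solution of \eqref{eq:orbit} gives a critical curve, whose period can be adjusted by a dilation. Equation \eqref{eq:orbit} has been studied in depth by Andrews \cite{And}, and we quote the following existence result from Li and Wan \cite[Theorem 1.3 with $q=2$]{LW}. \emph{Let $m<1$, $m\neq0,-3$, and put $\mu=\sqrt{1-m}$. If a reduced fraction $j/n$ lies strictly between $\mu$ and $\min(\mu^2,2)$, then $u_{\theta\theta}+u=u^m$ has a positive solution of least period $2\pi n/j$.}

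In our situation $1-m=\frac{4a-2}{a-1}$, and the assumptions on $m$ hold for all $a\notin\{\tfrac13\}\cup[\tfrac12,1]$. We note two consequences.

\begin{itemize}
\item The set of exponents in Theorem \ref{thm:rigid} cannot be enlarged. Indeed, for any other $a$ one can choose $j/n$ with $n\ge2$. Then $u$ is not $2\pi$-periodic, so the critical curve is not a multiply traversed ellipse.
\item If $a=\frac{k^2-2}{k^2-4}$ with $k\ge4$, then $\mu=k$, and one can take $j=k-1$ and $n=1$. This gives a non-circular embedded convex critical curve with $(k-1)$-fold rotational symmetry. For these $k$, it is the ``rounded $(k-1)$-gon'' whose existence was conjectured in \cite[Section 7]{AT}.
\end{itemize}

\end{document}
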